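\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ed}{\mathrm{e}}
\newcommand{\lr}{\mathsf{r}}
\newcommand{\li}{\mathsf{i}}
\newcommand{\vc}{\mathsf{c}}

\begin{document}

\title{Quadratic response of a random walk\\ driven by a slow exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random walk on $\Z$ drifts to the left on the particles of a simple exclusion process with jump rate $\gamma$, and to the right on the vacant sites.
Its speed $v$ changes sign at a critical density $\rho_c$, where trapping arguments predict that it vanishes quadratically.
For small $\gamma$, we prove that $|v|\ge\gamma|\rho-\rho_c|^2$, up to a logarithmic factor, whenever $|\rho-\rho_c|\ge\gamma^c$.
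We prove a matching upper bound at distance $1/\ln(1/\gamma)$ from $\rho_c$, where the critical regime begins, so that the exponent $2$ is optimal.
The main tool is an exact coupling of two exclusion processes whose densities differ by $\delta$, in which one process is embedded in the other and slides along it at speed almost $\delta^2$.
The limit $\rho\to\rho_c$ at fixed $\gamma$ remains open.
\end{abstract}

\section{Introduction}

A particle carried by a medium with a conserved quantity keeps meeting the same fluctuations, since these relax only diffusively.
In dimension one, this is expected to change even the way the particle responds to a small bias.
The standard test case is a walker pushed to the left by the particles of a simple exclusion process, and to the right by its vacant sites.
Huveneers and Simenhaus \cite{HS} proved that this walker is ballistic when the jump rate $\gamma$ of the particles is large or small enough, provided that the corresponding limiting walk is transient.
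It is now known, for every $\gamma$, that the speed $v(\rho)$ exists and is non-zero at all densities $\rho$ other than one critical value $\rho_c$ \cite{HKT,CKR}.
The behavior of $v$ near $\rho_c$ is listed as an open problem in \cite{CKR}. To our knowledge, no power-law lower bound has been obtained there.

Linear response would make $v$ proportional to $\rho_c-\rho$.
For a particle pulled by a small force through a diffusive medium, Huveneers \cite{H} predicted a quadratic law instead. In our setting the heuristics is as follows.
Let $\delta=|\rho-\rho_c|$. A region of size $\delta^{-2}$ has a fair chance of having its density on the wrong side of $\rho_c$.
Such a region stops the walker until it dissolves, which takes a time $\delta^{-4}/\gamma$. One thus expects
\begin{equation}\label{law}
|v(\rho)|\;\approx\;\gamma\,|\rho-\rho_c|^2 .
\end{equation}

We study \eqref{law} in the quasi-static regime $\gamma\ll1$. Let $L=\ln(1/\gamma)$.
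Before the environment moves, the walker has time to climb potential barriers of height $L$. Near $\rho_c$ these have width $L^2$.
The argument above therefore concerns $\delta\lesssim1/L$, which we call the critical regime.
For $\delta\ll 1/L$, the walker can no longer be approximated by a walk in a frozen environment on the scale $\delta^{-2}$.
Theorem \ref{T1} establishes the lower bound in \eqref{law}, up to logarithms, down to $\delta=\ed^{-cL}$.
Theorem \ref{T2} gives the matching upper bound at $\delta=1/L$.

The proof of Theorem \ref{T1} does not describe the motion of the critical walker, which is not understood.
It uses a lattice substitute for Galilean invariance.
An environment can be made more favorable to the right in two ways: by emptying an occupied site, or by inserting a new vacant site into the line.
We couple two exclusion processes that differ by defects of both kinds, each with density about $\delta$.
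When two defects of different kinds are adjacent, exchanging them has no effect on either process, so we may control these exchanges as we like.
We use this freedom to drive the inserted sites to the left at speed about $\delta$.
The first environment then slides to the right inside the second at speed about $\delta^2$, while both keep their exact laws.
It remains to see that an inserted site does not harm the walker, although it lengthens the way.
In a static environment this follows from an algebraic identity, up to an error that vanishes with $\gamma$.

This error is the reason for the restriction $\delta\ge\gamma^c$, and we have not been able to remove it.
We therefore do not prove \eqref{law} as $\rho\to\rho_c$ at fixed $\gamma$. Nor do we prove the upper bound for $\delta\ll1/L$.

Let us indicate what is borrowed.
The closest result is the strict monotonicity of $v$, due to Conchon-Kerjan, Kious and Rodriguez \cite{CKR}, and our passage from finite times to the speed follows their doubling scheme.
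The sprinkling coupling of Lemma \ref{sprinkling} is due to Baldasso and Teixeira \cite{BT}.
Comparing the walker with one in a slightly worse frozen environment, as we do in Section \ref{outside}, comes from \cite{HS}.
Our inserted sites are second class particles in the zero range representation of the exclusion process (see \cite{Kipnis}).
Biased relabeling of second class particles was used by Bal\'azs and Sepp\"al\"ainen \cite{BS} for asymmetric exclusion.
We have not seen it used to create a relative drift between two symmetric processes.
Numerical studies of the model can be found in \cite{AT}.

\subsection{Model}

Let $(\eta(t))_{t\ge0}$ be the simple exclusion process on $\Z$, in which the occupation numbers at the two ends of each bond are exchanged at rate $\gamma$.
It starts from the Bernoulli product measure with density $\rho\in(0,1)$. We fix
\[
0<\alpha<\tfrac12<\beta<1,
\]
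and set $\omega(t,x)=\alpha$ if $\eta_x(t)=1$, and $\omega(t,x)=\beta$ otherwise.
The walker starts from $X_0=0$. Given $\omega$, it steps from $X_n$ to $X_n+1$ with probability $\omega(n,X_n)$, and to $X_n-1$ otherwise.

We use the following consequence of \cite[Theorem 2.1]{HKT} and \cite[Theorem 1.2]{CKR}.
There is $\rho_c=\rho_c(\gamma)\in[0,1]$ such that, for $\rho\ne\rho_c$, the ratio $X_n/n$ converges almost surely to a constant $v(\rho)$.
The function $v$ is decreasing, positive for $\rho<\rho_c$ and negative for $\rho>\rho_c$.
We let $\rho_*$ be the density at which the static walk is recurrent:
\[
\rho_*\ln\frac{1-\alpha}{\alpha}+(1-\rho_*)\ln\frac{1-\beta}{\beta}\;=\;0 .
\]

\subsection{Results}

The constants below depend only on $\alpha$ and $\beta$. Recall that $L=\ln(1/\gamma)$.

\begin{Theorem}\label{T1}
There exist $c>0$ and $C<\infty$ such that, for $\gamma$ small enough and every $\rho\in(0,1)$ with $|\rho-\rho_c|\ge\gamma^c$,
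\[
|v(\rho)|\;\ge\;\frac{\gamma\,|\rho-\rho_c|^2}{\ln^C(3/|\rho-\rho_c|)} .
\]
\end{Theorem}

\begin{Theorem}\label{T2}
There exists $C<\infty$ such that, for $\gamma$ small enough,
\begin{enumerate}
\item $|\rho_c-\rho_*|\le C\ln L/L$,
\item at least one of the two densities $\rho=\rho_c\pm1/L$ satisfies
\[
|v(\rho)|\;\le\;\gamma\,|\rho-\rho_c|^2\,\ln^C(1/|\rho-\rho_c|).
\]
\end{enumerate}
\end{Theorem}

When $\alpha+\beta=1$, point 2 holds at both densities by symmetry.
Together, the two theorems determine the smallest response in the quasi-static regime: as $d\to0$,
\[
\inf\Big\{\frac{|v(\rho)|}{\gamma}\;:\;0<\gamma\le d^{1/c},\ |\rho-\rho_c(\gamma)|=d\Big\}\;=\;d^2\,\big(\ln(1/d)\big)^{O(1)} .
\]

\subsection{Outline of the paper}

Section \ref{S2} reduces bounds on the speed to bounds on the mean displacement at a finite time.
Section \ref{S3} contains the proof of Theorem \ref{T2}.
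The coupling of the two environments is built in Section \ref{S4}, which does not involve the walker.
In Section \ref{S5} we compare the walkers in these environments and prove Theorem \ref{T1}.

\section{From finite times to the speed}\label{S2}

From now on we work with the exclusion process $\xi=1-\eta$ and its density $p=1-\rho$, and we write $p_c=1-\rho_c$ and $p_*=1-\rho_*$.
Time is measured in units of $1/\gamma$. The bonds thus ring at rate $1$, and the walker steps at the times of $\gamma\N$. We set
\[
Z_t=X_{\lfloor t/\gamma\rfloor},\qquad u(p)=v(1-p)/\gamma,\qquad m(p,T)=E(Z_T)\quad(T\in\gamma\N).
\]
Two walkers starting from sites $x\le x'$ of equal parity, in environments $\omega\le\omega'$, can be coupled so as to stay ordered. In particular $m$ is non-decreasing in $p$.
Reflecting space maps the model to the one with parameters $(1-\beta,1-\alpha,1-p)$. It is therefore enough to prove one half of each two-sided statement.

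The potential of a static environment is defined by $V(x)-V(x-1)=\ln\frac{1-\omega_x}{\omega_x}$.
The measure $\ed^{-V(x)}/\omega_x$ is reversible, and the hitting times satisfy, for $x<y<z$,
\begin{equation}\label{static}
P_y(H_z<H_x)=\frac{\sum_{x\le j<y}\ed^{V(j)}}{\sum_{x\le j<z}\ed^{V(j)}},\qquad
E_x(H_{x+1})=\sum_{j\le x}\frac{\ed^{V(x)-V(j)}}{\omega_j}
\end{equation}
(see \cite{Zeitouni}).
Let $\kappa=\kappa(p)$ be the non-zero root of $E\,\ed^{\kappa(V(1)-V(0))}=1$, with $\kappa(p_*)=0$. It is a smooth function of $p$ with positive derivative. We put
\[
\mathcal W_A=\{p:|p-p_*|\le A\ln L/L\},\qquad B_\pm=L^5\max(1,\ed^{\pm\kappa L}).
\]
Here $A$ is any fixed number, and $\gamma$ is always taken small enough depending on $A$.

Given a large parameter $N$, we write $\Lambda=\ln^2N$.
An event holds \emph{with overwhelming probability} (w.o.p.) at scale $N$ if, for every $k$, it fails with probability at most $C_kN^{-k}$, with $C_k$ independent of $N$, $p$ and $\gamma$.
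We freely intersect polynomially many such events.
We also use Freedman's inequality \cite{Freedman}: a martingale with jumps at most $a$ and predictable variation at most $b$ ever exceeds $x$ with probability at most $\exp(-x^2/2(b+ax))$.

\subsection{Statement of the results}

\begin{Proposition}\label{apriori}
Let $p\in\mathcal W_A$ and $T\ge1$. W.o.p.\ at scale $N=T/\gamma$, for all $0\le s\le t\le T$,
\[
-B_-\Lambda(1+t-s)\;\le\;Z_t-Z_s\;\le\;B_+\Lambda(1+t-s).
\]
\end{Proposition}

\begin{Proposition}\label{doubling}
Let $p\in\mathcal W_A$, and let $T\in\gamma\N$ with $T\ge L^{300}$. There is $T'\in[T,2T]$ such that, for all non-critical densities $p'\ge p+T^{-1/20}$ and $p''\le p-T^{-1/20}$,
\[
T'u(p')\;\ge\;m(p,T)-B_-T^{2/3},\qquad T'u(p'')\;\le\;m(p,T)+B_+T^{2/3}.
\]
\end{Proposition}

\subsection{Some lemmas: concentration and sprinkling}

We realize the exclusion process by stirring: each site carries a label with a value $0$ or $1$, and two labels are exchanged when their bond rings.
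W.o.p., a given label moves by at most $\Lambda(1+\sqrt t)$ in a time $t\le N$.
We also use periodic exclusion processes, that is, processes on a ring lifted to $\Z$.

Let $h(x,t)$ be the height function of the zeros.
Thus $h(x,t)-h(x-1,t)=1-\xi_x(t)$, and $h(x,\cdot)$ increases (decreases) by one when a zero crosses the bond $(x,x+1)$ to the left (right).

\begin{Lemma}\label{conc}
Let $\xi$ start from a product measure, on $\Z$ or on a ring of length at least $10N$.
\begin{enumerate}
\item Given $t$, and $\phi$ supported in an interval of length $N$, w.o.p.
\[
\Big|\sum_x\phi(x)\big(\xi_x(t)-E\xi_x(t)\big)\Big|\le\Lambda\|\phi\|_2 .
\]
\item At equilibrium with density $p$, w.o.p., for all $|x|\le N^2$, $|y-x|\le N$ and $s,t\le N$,
\begin{equation}\label{height}
|h(y,t)-h(x,s)-(1-p)(y-x)|\;\le\;\Lambda^2\big(1+|y-x|^{1/2}+|t-s|^{1/4}\big).
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
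The variables $(\xi_x(t))_x$ are negatively associated \cite[Theorem 5.2]{BBL}.
Hoeffding's inequality therefore applies to the positive and negative parts of $\phi$. This gives point 1, and the spatial increments in point 2.

Between times $s$ and $t$, the labels that have changed sides of a given bond split into two groups of equal size, according to their direction.
W.o.p.\ this size is at most $\Lambda(1+|t-s|^{1/2})$. Given the clocks, the values of these labels are i.i.d., so Hoeffding's inequality bounds the time increment.
It suffices to consider integer times, since w.o.p.\ a bond rings at most $\Lambda$ times per unit of time.
\end{proof}

\begin{Lemma}\label{sprinkling}
Let $\xi(0)$ and $\xi'(0)$ be independent, with product laws on $\Z$. Let $\theta>0$ and $\ell=\lceil\theta^{-2}\Lambda^3\rceil$.
Assume that, for some $q$, the average of $E\xi(0)$ over any $\ell$ consecutive sites is at least $q+\theta$, and that of $E\xi'(0)$ is at most $q$.
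Let $\theta^{-4}\Lambda^8\le s\le N$.
There is a coupling under which each process is an exclusion process given both initial configurations, and w.o.p.\ $\xi\ge\xi'$ on $[-N,N]\times[s,N]$.
\end{Lemma}

\begin{proof}
Cut $\Z$ into blocks of $\ell$ sites, and run $\lceil\Lambda\rceil$ rounds of duration $C\ell^2$. These fit into $[0,s]$.
Some pairs, made of a $1$ of $\xi$ and a $1$ of $\xi'$ on the same site, will be declared glued.
A bond touching a glued pair has one clock for both processes, so the pair stays together. Every other bond has two independent clocks.

At the start of a round, in every block where this is possible, match the unglued $1$'s of $\xi'$ injectively with unglued $1$'s of $\xi$. A matched pair is glued when it meets.
Until then its members perform independent simple random walks, because their sites carry no glued pair.
They thus meet during the round with probability at least $1/2$.

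The assumption on the averages is preserved by the heat flow.
By Lemma \ref{conc}, w.o.p.\ the matching is possible at every round in every block meeting $[-5N,5N]$.
So w.o.p.\ all $1$'s of $\xi'$ starting in $[-3N,3N]$ are glued by time $s$, and no other one enters $[-N,N]$ before time $N$.
\end{proof}

\subsection{Proof of Propositions \ref{apriori} and \ref{doubling}}

\begin{proof}[Proof of Proposition \ref{apriori}]
Let $n=\lceil L^2\rceil$, and let $I$ be a time interval of length $1/n$.
Call a block of $n$ sites a wall if no bond touching it rings during $I$, and if it contains an interval $(x,y]$ with $V(y)-V(x)\ge L+1$.
The walker makes at most $\ed^L$ steps during $I$. By \eqref{static}, it crosses a wall with probability at most $\ed^{-1}$.

A block is a wall with probability at least $c\min(1,\ed^{-\kappa L})$.
For $\kappa\le0$, the potential has non-negative drift, and this follows from the central limit theorem.
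For $\kappa>0$, the same applies after tilting the increments of $V$ by $\ed^{\kappa\,\cdot}$, and the likelihood ratio at the first passage above $L+1$ is at least $c\,\ed^{-\kappa L}$.

Non-adjacent blocks are independent.
Hence a walker starting from a given space-time point advances, w.o.p., by at most $Cn\Lambda\max(1,\ed^{\kappa L})$ in a time $1/n$.
We conclude by a union bound over the $O(N^2)$ points that our walker can visit, and by reflection.
\end{proof}

\begin{proof}[Proof of Proposition \ref{doubling}]
Let $T_0=T$ and $p_0=p$. Let $s_k$ be the first element of $\gamma\N$ above $T_k^{1/2}$, and set
\[
T_{k+1}=2T_k+s_k,\qquad p_{k+1}=p_k+T_k^{-1/10}.
\]
Then $p_k\le p+T^{-1/20}$, and $2^{-k}T_k$ increases to some $T'\le2T$.
At the scales $T_{k+1}/\gamma$ and $N=3T_{k+1}/\gamma$, we have $\Lambda\le T_k^{1/100}$.

Run the walker at density $p_{k+1}$. From time $T_k$ on, use Lemma \ref{sprinkling} to couple its environment with a fresh one of density $p_k$.
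The fresh environment is independent of the past, and w.o.p.\ it is dominated by the first one on $[-N,N]$ from time $T_k+s_k$ on.

At time $T_k+s_k$, start a second walker in the fresh environment, from the last site of the appropriate parity below $Z_{T_k}-B_-\Lambda(1+s_k)$.
Its mean displacement over a time $T_k$ is $m(p_k,T_k)$. By Proposition \ref{apriori}, it stays to the left of the first walker w.o.p.
On the exceptional event the two walkers are at most $2N$ apart. Therefore
\[
m(p_{k+1},T_{k+1})\;\ge\;2m(p_k,T_k)-CB_-T_k^{0.51}.
\]
It follows that $2^{-k}m(p',T_k)\ge m(p,T)-B_-T^{2/3}$ for all $k$. The left hand side tends to $T'u(p')$ by bounded convergence.
The second inequality follows by reflection.
\end{proof}

\section{The critical window}\label{S3}

This section is devoted to Theorem \ref{T2}. Throughout, $T$ is an element of $\gamma\N\cap[L^{300},2L^{300}]$.

\subsection{Drift outside the window}\label{outside}

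\begin{Proposition}\label{positive}
There is $A_0$ such that $u(p')\ge1$ for every non-critical $p'\ge p_*+A_0\ln L/L$.
\end{Proposition}

\begin{proof}
Choose $p$ with $\kappa=312\ln L/L$, and let $\kappa'=\kappa-1/L$.
Let $\tilde\omega$ be the initial environment, with the value $\alpha$ put on every site touched by a ring before time $L^{-3}$.
Up to that time, the walker stays to the right of a walker in the static environment $\tilde\omega$.

By strict convexity, $\ln E\,\ed^{\kappa'(V(1)-V(0))}\le-cL^{-2}$. Each ring changes the potential by a bounded amount. The potential of $\tilde\omega$ thus satisfies
\[
E\,\ed^{\kappa'(\tilde V(x)-\tilde V(j))}\le C\ed^{-c(x-j)/L^2}\qquad(j\le x).
\]
Let $M=\lfloor L^{309}\rfloor$. By \eqref{static} and $\kappa'\le1$, the quenched mean $\bar H$ of the hitting time of $M$ in $\tilde\omega$ satisfies $E\bar H^{\kappa'}\le CML^2$.
The probability that this hitting time exceeds $L^{-3}/\gamma$ is then at most
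\[
E\min(1,\gamma L^3\bar H)\;\le\;(\gamma L^3)^{\kappa'}E\bar H^{\kappa'}\;\le\;CL^{-312}ML^2\;\le\;\tfrac12 .
\]
Since $B_-=L^5$ here, Proposition \ref{apriori} gives $m(p,T)\ge M/2-CL^{308}$. The claim follows from Proposition \ref{doubling}.
\end{proof}

\subsection{Slowness inside the window}

\begin{Proposition}\label{slow}
For every non-critical $p''\le p_*+1/L$, we have $u(p'')\le L^{-2}\ln^{21}L$.
\end{Proposition}

\begin{proof}
Let $p=p_*+2/L$, $N=T^2$, $n=\lceil L^2\rceil$ and $S=L^4\Lambda^{-9}$. We work at scale $N$.
By Proposition \ref{apriori}, w.o.p.\ the walker stays in $[-N/2,N/2]$ up to time $T$.

Call $[x,x+n]$ a ramp if $|V(x+y)-V(x)-3Ly/n|\le L/20$ for all $0\le y\le n$.
The drift of $V$ is $O(1/L)$, so by the invariance principle this has probability at least $c$.
The following three facts thus hold w.o.p.
\begin{enumerate}
\item At each time $jS\le T$, every interval of $\Lambda n$ sites in $[-N,N]$ contains a ramp.
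\item During $[jS,(j+1)S]$, these ramps satisfy the same bound with $L/10$ in place of $L/20$. This follows from \eqref{height}, since $\Lambda^2S^{1/4}=o(L)$.
\item Up to time $T+S$, any two rings of bonds touching $[-N,N]$ are at least $\gamma^{1/10}$ apart.
\end{enumerate}

Fix such an environment and a ramp $[x,x+n]$, and consider a period between two rings.
By \eqref{static}, a walker starting in $(x,x+n/5]$ hits $x+n$ before $x$ with probability at most $Cn\,\ed^{-2L}$.
Its mean exit time from $(x,x+n)$ is at most $Cn^2\ed^{L/5}$ steps, whereas the period lasts at least $\ed^{9L/10}-1$ steps.
By reversibility, a walker starting from $x$ is at $z$ after a given number of steps with probability at most $C\ed^{V(x)-V(z)}$.
This is at most $C\ed^{-L/2}$ for $z\in(x+n/5,x+n]$, and at most $C\ed^{-2L}$ for $z=x+n$. A period contains at most $CT\ed^L$ steps.

Consequently, a walker that starts a period to the left of $x+n/5$ avoids $x+n$, and ends the period to the left of $x+n/5$, except with probability $\gamma^{1/3}$.
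If it starts to the left of $x$, this also holds for an incomplete period.
The number of periods is polynomial in $L$.
So w.o.p.\ the walker does not cross, during $[jS,(j+1)S]$, the first ramp lying to its right at time $jS$.

Using Proposition \ref{apriori} on the exceptional event, we get $m(p,T)\le CT\Lambda n/S\le CT\Lambda^{10}L^{-2}$.
Since $\Lambda\le C\ln^2L$ and $B_+\le CL^5$, Proposition \ref{doubling} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Proposition \ref{positive} and its reflection give $p_c\in\mathcal W_{A_0}$, which is point 1.
If $p_c\le p_*$, point 2 follows from Proposition \ref{slow} with $p''=p_c+1/L$. Otherwise it follows by reflection.
\end{proof}

\section{Two exclusion processes in relative motion}\label{S4}

\subsection{Statement of the result}

A \emph{word} is a periodic sequence $(\mathsf w_x)_{x\in\Z}$ of letters $0$, $1$, $\lr$ (raised) and $\li$ (inserted), together with an increasing numbering $(Y_k)_{k\in\Z}$ of the positions of the letters $\li$. Let
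\[
\pi(x)=x-\max\{k:Y_k\le x\}.
\]
The map $\pi$ is a bijection from the sites not carrying an $\li$ onto $\Z$, and $\pi(Y_k)=\pi(Y_k-1)$.
A word defines an upper and a lower configuration:
\[
\xi^+_x=\mathbf 1\{\mathsf w_x\ne0\},\qquad \xi^-_{\pi(x)}=\mathbf 1\{\mathsf w_x=1\}\quad\text{for }\mathsf w_x\ne\li .
\]
Thus $\xi^+$ is obtained from $\xi^-$ by raising some zeros and inserting some ones.
The letters $0$ and $\lr$ are called \emph{separators}. A \emph{run} is a maximal interval without separators.

Words evolve as follows. Each bond rings at rate $1$, together with its periodic copies, and its two letters are exchanged. There are two exceptions.
\begin{itemize}
\item[(a)] If the letters are an $\li$ and a separator, and the run of this $\li$ contains a $1$, then the $\li$ first trades places with the nearest $1$ of its run. For instance $1\,\li\,0$ becomes $\li\,0\,1$.
\item[(b)] If the letters are an $\li$ and an $\lr$, and (a) does not apply, the exchange may be cancelled. A \emph{control} is a predictable rule deciding when this is done.
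\end{itemize}
The numbering is carried along and kept increasing.
If the letters $\li$ are at mutual distance at least $3$, a move changes at most three letters per period, and displaces an $\li$ by at most one site.

\begin{Lemma}\label{marginals}
For any control, $\xi^+$ and $\xi^-$ are periodic exclusion processes in the filtration of the word.
\end{Lemma}

\begin{proof}
A ring exchanges the two values of $\xi^+$ on its bond. This is unaffected by (a) and (b), which only concern letters of upper value $1$.

The configuration $\xi^-$ changes only when a letter $1$ crosses a separator.
A bond of $\xi^-$ with unequal values consists of a $1$ and a separator, with only letters $\li$ between them.
By (a), these values are exchanged exactly when the bond between the separator and that run rings.
The lower positions of all other letters are unchanged.
\end{proof}

Fix $K\ge10$. Let $p$ lie in a fixed compact subset of $(0,1)$, let $\delta$ be small, and let $N=\lceil\delta^{-2K}\rceil$. We work at scale $N$ and set
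\[
\ell_0=\frac{\Lambda^4}{\delta},\quad \ell=\Lambda\ell_0,\quad \tau=a\ell^2,\quad D=\lceil\Lambda^2\ell\rceil,\quad \vc=\frac{\ell}{10\tau},\quad \epsilon=\frac{\vc}{D-1},
\]
where $a$ is a large constant chosen in Section \ref{confinement}. Note that $\epsilon$ is of order $\delta^2\Lambda^{-12}$.

The period $Q$ is a multiple of $D$ in $[100N,101N]$. Initially $Y_k=kD$.
The other letters in one period are independent, and equal to $1$, $\lr$, $0$ with probabilities $p$, $\delta$, $1-p-\delta$.
In particular $\xi^-$ starts at equilibrium with density $p$.

\begin{Proposition}\label{coupling}
There is a process of words, with this initial law and moves as above, such that
\begin{enumerate}
\item $\xi^+$ and $\xi^-$ are periodic exclusion processes,
\item the moves take place at the times of a Poisson clock of rate $Q$, which is independent of the sequence of successive words,
\item w.o.p., $|Y_k(t)-kD+\vc t|\le D/5$ for all $k$ and all $t\le N/2$.
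\end{enumerate}
\end{Proposition}

The bound in point 3 implies that, for all $x$,
\begin{equation}\label{frame}
|x-\Psi_t(\pi(x))|\le2,\qquad\text{where}\qquad \Psi_t(y)=\frac{D}{D-1}\,y+\epsilon t .
\end{equation}
So the lower process slides to the right inside the upper one, at speed $\epsilon$.

\subsection{Outline of the proof}

We steer the $k$-th letter $\li$ towards its target $kD-\vc t$.
Cut time into stages of length $\tau$.
If the letter is strictly to the right of its target at the start of a stage, we cancel its exchanges of type (b) to the right. Otherwise we cancel those to the left.
We say that the letter is \emph{blocked} at the times when a ring of one of its bonds would be cancelled.
Once it has been blocked for a total time $\ell$, we call the stage \emph{complete}, and we cancel nothing more until the next stage.

Steering works only if letters $\lr$ are available nearby. Conversely, their density can be estimated as long as the letters $\li$ stay near their targets.
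We close this loop with a stopping time.
Let $g_\theta(x)=(4\pi\theta)^{-1/2}\ed^{-x^2/4\theta}$, and let $\sigma$ be the first time $t$ at which one of the following fails:
\begin{itemize}
\item[(i)] $|Y_k(t)-kD+\vc t|\le D/10$ for all $k$,
\item[(ii)] $R(t,x_0):=\sum_xg_{\ell_0^2}(x-x_0)\mathbf 1\{\mathsf w_x(t)=\lr\}\in[\delta/2,2\delta]$ for all $x_0\in\Z$,
\item[(iii)] the bounds \eqref{height} for $\xi^-$ at times up to $t$.
\end{itemize}
Under (ii), every interval of length $\ell$ contains an $\lr$, and every interval of length $\ell_0$ contains at most $C\delta\ell_0$ of them.
W.o.p.\ (iii) holds up to time $N$. We now show that, w.o.p., neither (ii) nor (i) fails at time $\sigma$ if $\sigma\le N$.

\subsection{Density of the raised letters}

Fix an integer time $t\le N$ and a site $x_0$. Let $S=\delta^{-4}\Lambda^{12}$ and $t_0=\max(t-S,0)$. For $s\in[t_0,t]$, put
\[
\theta=\ell_0^2+t-s,\qquad \phi_s=g_\theta(\cdot-x_0),\qquad
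F_s=\sum_x\phi_s(x)\xi^+_x(s)-\sum_y\phi_s(\Psi_s(y))\xi^-_y(s).
\]
The weights at distance more than $N/3$ from the center are negligible, so periodicity plays no role below.

Before $\sigma$, the bound \eqref{frame} holds. The letters $1$ then contribute $O(\theta^{-1/2})$ to $F_s$, and the letters $\li$ contribute $O(\theta^{-1/2}+1/D)$. Hence
\begin{equation}\label{F}
F_s=\sum_x\phi_s(x)\mathbf 1\{\mathsf w_x(s)=\lr\}+O(1/\ell_0).
\end{equation}
We decompose $F_t$ into an initial value, a drift and a martingale.

\emph{Initial value.} If $t_0=0$, then \eqref{F} and Bernstein's inequality give $F_{0}=\delta+O(\delta/\Lambda)$ w.o.p.
If $t_0>0$, then $\theta\ge S$ at time $t_0$.
By Lemma \ref{conc}, w.o.p.\ the two sums in $F_{t_0}$ equal $p+\delta$ and $p$ respectively, up to errors $O(1/D+\Lambda^2S^{-1/4})$.
So again $F_{t_0}=\delta+O(\delta/\Lambda)$.

\emph{Drift.} By Lemma \ref{marginals} and $\partial_s\phi_s=-\phi_s''$, the drift of $F_s$ is
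\[
-\epsilon\sum_y\phi_s'(\Psi_s(y))\,\xi^-_y(s)+O\big(\theta^{-2}+(D\theta)^{-1}\big).
\]
The two errors come from the discreteness of the Laplacian and from the dilation in $\Psi_s$.
Summing by parts and using (iii), the sum over $y$ is $O(\Lambda^2\theta^{-3/4})$. Before $\sigma$, the integrated drift is thus at most
\[
C\big(\epsilon\Lambda^2S^{1/4}+\ell_0^{-2}+D^{-1}\ln S\big)\;\le\;\delta/\Lambda .
\]

\emph{Martingale.} When a $1$ and a $0$ are exchanged, both sums in $F_s$ jump, and the jumps cancel to first order by \eqref{frame}.
The net jump is at most $C(|\phi_s''|+|\phi_s'|/D)$, the derivatives being maximized over a bounded neighborhood of the bond.
Every other ring that changes $F_s$ involves an $\lr$ or an $\li$, and gives a jump at most $C|\phi_s'|$.
By (i) and (ii), the predictable variation grows at rate at most $C\delta\theta^{-3/2}$ before $\sigma$.
Its total is at most $C\delta/\ell_0=C\delta^2\Lambda^{-4}$, and all jumps are at most $C\ell_0^{-2}$.
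By Freedman's inequality, the martingale stopped at $\sigma$ is at most $\delta/\Lambda$ in absolute value, w.o.p.

Altogether, w.o.p.\ $R(t,x_0)=\delta+O(\delta/\Lambda)$ for all $x_0$, at $t=0$ and at all integer times $t<\sigma$ with $t\le N$.
Within one unit of time each bond rings at most $\Lambda$ times, w.o.p., so $R$ changes by at most $C\Lambda/\ell_0$.
Hence (ii) does not fail at time $\sigma$.

\subsection{Confinement of the inserted letters}\label{confinement}

Fix $k$ and write $Y=Y_k$. Let $h$ be the height function of $\xi^-$.
The quantity $h(\pi(Y(t)),t)$ counts, with signs, the separators that our letter has passed.
Before $\sigma$, the letter passes a separator only when both of its neighbors are separators. It then does so at rate $1$ in each direction, unless the move is cancelled.
So the count equals $M-U$, up to a constant, where $M$ is a martingale with jumps $\pm1$ at total rate at most $2$.
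Here $U$ increases at rate $1$ while the letter is blocked on its right, and decreases at rate $1$ while it is blocked on its left.

Let $\Delta$ denote increments since the start of the current stage.
We have $\pi(Y)=Y-k$, and $\Lambda^2(D^{1/2}+\tau^{1/4})=o(\ell)$. So (i) and (iii) give, before $\sigma$,
\begin{equation}\label{Y}
\Big|\Delta Y-\frac{\Delta M-\Delta U}{1-p}\Big|\;\le\;\frac{\ell}{10}.
\end{equation}

\begin{Lemma}\label{complete}
For $a$ large enough, the conditional probability, given the past, that a stage ends before $\sigma$ without being complete is at most $1/2$.
\end{Lemma}

\begin{proof}
Suppose that exchanges to the right are cancelled; the other case is symmetric.
By (ii), there is a letter $\lr$ within distance $\ell$ to the right of $Y$. Let $\mathsf y(t)$ be its position.
Until the stage is complete, it remains to the right of $Y$.

As long as $\mathsf y-Y\le D/2$, this letter meets no other $\li$.
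It then jumps at rate $1$ in each direction, except that its left jumps are cancelled while it blocks $Y$.
So $\Delta\mathsf y=\Delta M'+U'$, with $M'$ a martingale and $0\le U'\le\Delta U\le\ell$.
Put $W=\Delta M'-\Delta M/(1-p)$. By \eqref{Y},
\[
0\;<\;\mathsf y-Y\;\le\;W+C_1\ell ,
\]
with $C_1$ independent of $a$.

The martingale $W$ has bounded jumps. Its predictable variation grows at rate at least $1$, because the right jumps of $\mathsf y$ do not involve our letter $\li$.
Stop $W$ when it reaches $9C_1\ell$, when the stage is complete or ends, or at time $\sigma$.
Until then $W>-C_1\ell$ and $\mathsf y-Y\le10C_1\ell<D/2$.
By optional stopping, $W$ reaches $9C_1\ell$ with probability at most $1/5$, and the stopping time has mean at most $C\ell^2$.
The latter equals $\tau=a\ell^2$ with probability at most $C/a\le1/4$.
\end{proof}

By Lemma \ref{complete} and the inequalities of Azuma and Freedman, the following holds w.o.p.\ for any $j$ consecutive stages starting before $\min(\sigma,N)$.
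At least $j/3-\Lambda$ of them are complete, and $M$ varies by at most $(1-p)\ell(j/10+\Lambda)$ during them.

Suppose that the letter is to the right of its target at the start of each of these stages. The target moves by $\ell/10$ per stage.
By \eqref{Y}, at the end of these stages, or at any time during the last one, the signed distance to the target has increased by at most
\[
\ell\Big(\frac j{10}+\Lambda\Big)-\ell\Big(\frac j3-\Lambda-1\Big)+\frac{j\ell}{10}+\frac{j\ell}{10}\;\le\;C\ell\Lambda .
\]
The same bound holds on the left, and the distance changes by at most $C\ell\Lambda$ during any single stage.
The letter therefore stays within $C\ell\Lambda<D/10-1$ of its target before $\sigma$. So (i) does not fail at time $\sigma$.

\begin{proof}[Proof of Proposition \ref{coupling}]
We have shown that $\sigma>N$ w.o.p. It remains to obtain point 2.
The rings occur at total rate $Q$, and each one picks a bond uniformly, independently of the past.
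By the proof of Lemma \ref{marginals}, the sequences of upper and lower configurations are the exclusion chains uniformized at rate $Q$.

Keep the sequence of words, and run it with a new, independent Poisson clock of rate $Q$. Points 1 and 2 then hold.
Up to time $N$, corresponding times of the two clocks differ by at most $\Lambda$, w.o.p. Point 3 thus follows from (i).
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S5}

\subsection{Static environment}

Let $\omega:\Z\to[\alpha,\beta]$, let $\lambda>0$ be small, and let $b=2\beta-1$. Put
\[
\mathcal Af(x)=\omega_xf(x+1)+(1-\omega_x)f(x-1)-f(x),\qquad G=\lambda(\lambda-\mathcal A)^{-1}.
\]
Then $G(x,\cdot)$ is the law of the static walk after $\nu$ steps, where $P(\nu\ge k)=(1+\lambda)^{-k}$.
It is also the law of the position at which the continuous time walk is killed, if killing occurs at rate $\lambda$.
In particular, $G$ preserves non-decreasing functions.

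Let $e(x)$ be the probability that the killed walk starting from $x+1$ never visits $x$. Then $e(x)\ge\lambda/2$, and
\[
e(x)=\Phi_{\omega_{x+1}}(e(x+1)),\qquad \Phi_\omega(e)=\frac{\lambda+\omega e}{\lambda+\omega e+1-\omega}.
\]
The function $\Phi_\omega(e)$ is increasing in both variables. It is positive and concave in $e$, and comparable to $e$ for $e\ge\lambda/2$.
It follows that $e(x-1)$ and $e(x)$ are comparable.
It also follows that changing $\omega$ at one site changes the function $e$ by at most a constant factor.
Moreover $e(x)\le e_*$, where $e_*=b/\beta+O(\lambda)$ is the positive fixed point of $\Phi_\beta$.

Finally, for $f:\Z\to[0,1]$ non-decreasing,
\begin{equation}\label{green}
G(x_0,x)\le\frac{\lambda}{\alpha\,e(x)},\qquad 0\le Gf(x+1)-Gf(x)\le e(x).
\end{equation}
The first bound holds because the walk leaves $x$ for good at rate at least $\alpha e(x)$.
The second follows from the Markov property at the first visit to $x$.

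Now consider two environments $\omega^\pm$, and a finite set $\mathcal Y$ of inserted sites at mutual distance at least $3$.
Let $\pi:\Z\to\Z$ satisfy $\pi(x)-\pi(x-1)=\mathbf 1\{x\notin\mathcal Y\}$.
Assume that $\omega^+=\beta$ on $\mathcal Y$ and far to the right, and that $\omega^+_x\ge\omega^-_{\pi(x)}$ for $x\notin\mathcal Y$.
Since $\Phi_\beta(e)\ge e$ for $e\le e_*$, induction from the right gives
\begin{equation}\label{ee}
e^+(x)\ge e^-(\pi(x))\qquad\text{for all }x .
\end{equation}

\begin{Lemma}\label{insertion}
For every non-decreasing $f:\Z\to[0,1]$,
\[
G^+(f\circ\pi)\;\ge\;(G^-f)\circ\pi-C\lambda|\mathcal Y| .
\]
\end{Lemma}

\begin{proof}
Let $g=G^-f$, so that $\lambda(g-f)=\mathcal A^-g$. Fix a starting point $x_0$ and let $n(x)=G^+(x_0,x)/\lambda$. Then
\[
G^+(f\circ\pi)(x_0)-g(\pi(x_0))=\sum_xn(x)\mathcal R(x),\qquad \mathcal R=\mathcal A^+(g\circ\pi)-(\mathcal A^-g)\circ\pi .
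\]
If neither $x$ nor $x+1$ is in $\mathcal Y$, then
\[
\mathcal R(x)=(\omega^+_x-\omega^-_{\pi(x)})\big(g(\pi(x)+1)-g(\pi(x)-1)\big)\ge0 .
\]

Let now $Y\in\mathcal Y$ and $y=\pi(Y)$. Write
\[
n=n(Y),\qquad w=g(y+1)-g(y),\qquad z=\lambda\big(g(y)-f(y)\big).
\]
Then $\mathcal R(Y)=\beta w-z$ and $\mathcal R(Y-1)\ge-\omega^+_{Y-1}w$.
Let $\mathsf j=\omega^+_{Y-1}n(Y-1)-(1-\beta)n$. This is the expected net number of crossings of the bond $(Y-1,Y)$, so $|\mathsf j|\le1$.
The two sites $Y-1$ and $Y$ together contribute at least
\begin{equation}\label{product}
bnw-\mathsf jw-nz\;=\;\frac1b\Big[(bn-\mathsf j)(bw-z)-\mathsf jz\Big].
\end{equation}

Both factors of the product are almost non-negative, because $\beta$ is the largest possible value of the environment.
First, $\mathsf j\le0$ if $x_0\ge Y$. Otherwise $\mathsf j$ is the probability of being killed in $[Y,\infty)$, and decomposing at the last visit to $Y$ gives
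\[
\mathsf j=n\big(\lambda+\beta e^+(Y)\big)\le(b+C\lambda)n .
\]

Second, let $e'$ be the probability that the walk in $\omega^-$, starting from $y$, is killed before it hits $y+1$.
As $f$ is non-decreasing, $g(y)\le(1-e')g(y+1)+e'f(y)$, whence $z\le\lambda w/e'$.
The hitting time of $y+1$ is stochastically smallest in the constant environment $\beta$, where it has mean $1/b$ and finite variance.
Thus $e'\ge\lambda/b-C\lambda^2$, and $z\le(b+C\lambda)w$.

We also have $|z|\le\lambda$, $\lambda n\le1$ and $w\le1$. So the product in \eqref{product} is at least
\[
-C\lambda n(bw+\lambda)-C\lambda w(bn+1)\;\ge\;-C\lambda(nw+1).
\]
By \eqref{green} and \eqref{ee}, $nw\le e^-(y)/(\alpha e^+(Y))\le1/\alpha$. Hence \eqref{product} is at least $-C\lambda$.
\end{proof}

\subsection{Comparison of the walkers}

The parameters are chosen in the following order.
\begin{enumerate}
\item Let $A_0$ be given by Proposition \ref{positive}. Let $B$ be the largest value of $B_\pm$ on $\mathcal W_{A_0+2}$. It is at most a fixed power of $L$.
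\item We take $K$ large enough, depending on this power.
\item We take $\gamma$ small enough, and any $\delta$ with $\gamma^{1/(13K)}\le\delta\le1/L$.
\end{enumerate}
Let $N$, $D$, $Q$ and $\epsilon$ be as in Section \ref{S4}, and let $T$ be the last element of $\gamma\N$ below $\sqrt N$. Since $L\le1/\delta$, these choices ensure that
\begin{equation}\label{scales}
T\ge L^{300},\qquad T^{-1/20}\le\delta,\qquad BT^{-1/3}\le\delta^3,\qquad \gamma N^6\le1 .
\end{equation}

\begin{Proposition}\label{gain}
For $p\in\mathcal W_{A_0+1}$,
\[
m(p+2\delta,T)\;\ge\;\frac D{D-1}\,m(p,T)+\epsilon T-BT^{1/2}.
\]
\end{Proposition}

\begin{proof}
Take the process of Proposition \ref{coupling}. Let $s_0$ be the first element of $\gamma\N$ above $\delta^{-5}$.
Let $J=\lfloor QT\rfloor$, and let $t_1$ be the time of the $J$-th move after $s_0$. W.o.p., $|t_1-s_0-T|\le1$.
Number the $J$ static periods between $s_0$ and $t_1$ by $j=0,\dots,J-1$.

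\emph{Step 1: truncation.} Let $k_0=\lceil3N/D\rceil$ and $\mathcal Y=\{Y_k:|k|\le k_0\}$.
On $[Y_{-k_0},Y_{k_0}]$, let $\omega^+$ and $\omega^-$ be the environments read from the word. Outside, put $\omega^+=\beta$ and $\omega^-=\alpha$, and extend $\pi$ by translations.
We write $\omega_j^\pm$, $\pi_j$, $G_j^\pm$ and $e_j^\pm$ for the objects of period $j$. Let $x_0=\lceil\epsilon s_0\rceil+3$.

By Proposition \ref{coupling}, the following holds w.o.p.
Lemma \ref{insertion} applies in each period, with $|\mathcal Y|\le N$. The truncation affects neither environment on $[-N,N]$.
A move changes $\omega^+$ at no more than three sites, and changes $\pi$ at no more than one site, by one unit. Finally $\pi_0(x_0)\ge0$.

Condition on the sequence of words and on the number of moves before $s_0$, and assume that these properties hold.
Let $\tilde Z^+$ and $\tilde Z^-$ be walkers in the truncated environments, starting at time $s_0$ from $x_0$ and $0$.

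\emph{Step 2: the truncated walkers.} By point 2 of Proposition \ref{coupling}, the lengths of the periods are still independent exponential variables of rate $Q$.
Let $\lambda=\ed^{\gamma Q}-1$.
Given the past, the number of steps $\nu$ made in a period vanishes with probability at most $\lambda$. Given that $\nu\ge1$, it satisfies $P(\nu\ge k)=(1+\lambda)^{1-k}$.
Up to an error $J\lambda$ in total variation, the walkers thus move in period $j$ according to $G_j^+$ and $G_j^-$.

Let $f(y)=\max(-N,\min(y,N))$, and define the non-decreasing functions
\[
g_J=\frac{f+N}{2N},\qquad g_j=G_j^-g_{j+1}.
\]
Let $(x_j)$ be the Markov chain with kernels $G_j^+$ starting from $x_0$. By Lemma \ref{insertion},
\[
E\big[g_{j+1}(\pi_j(x_{j+1}))\,\big|\,x_j\big]\;\ge\;g_j(\pi_j(x_j))-C\lambda N .
\]
For $j+1<J$, we must replace $\pi_j$ by $\pi_{j+1}$ on the left hand side. They differ at one site $x$ at most. By \eqref{green} and \eqref{ee},
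\[
|g_{j+1}(\pi_{j+1}(x))-g_{j+1}(\pi_j(x))|\;\le\;Ce^-_{j+1}(\pi_{j+1}(x))\;\le\;Ce^+_{j+1}(x)\;\le\;Ce^+_j(x).
\]
Since $G_j^+(x_j,x)\le C\lambda/e_j^+(x)$, the replacement costs at most $C\lambda$ in expectation.

Summing over $j$ and multiplying by $2N$, the total error is at most $C\lambda N^2J\le C\gamma N^5\le 1$. After removing the conditioning, we obtain
\begin{equation}\label{trunc}
Ef\big(\pi_{J-1}(\tilde Z^+_{t_1})\big)\;\ge\;Ef(\tilde Z^-_{t_1})-C .
\end{equation}

\emph{Step 3: return to equilibrium.} Labels move by at most $N$ before time $N$, w.o.p.
So $\xi^+$ and $\xi^-$ can be coupled with exclusion processes on $\Z$, having product initial laws with the same marginals, so as to agree with them on $[-N,N]\times[0,N]$ w.o.p.
The lower one is at equilibrium with density $p$.

The mean density of the upper one, over intervals of length at least $D$, is at most $p+\delta+2/D\le p+3\delta/2$.
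By Lemma \ref{sprinkling}, it is dominated w.o.p.\ on $[-N,N]\times[s_0,N]$ by an equilibrium process with density $p+2\delta$.

Let $Z^-$ and $Z^+$ be walkers in these two equilibrium processes, starting at time $s_0$ from $0$ and $x_0$.
We apply Proposition \ref{apriori} to them at scale $2T/\gamma$, where $\ln^2(2T/\gamma)\le L^3$.
W.o.p.\ they stay in $[-N/2,N/2]$, and their positions at times $t_1$ and $s_0+T$ differ by at most $2BL^3$.
We can then arrange that $\tilde Z^-=Z^-$ and $\tilde Z^+\le Z^+$. By \eqref{frame}, w.o.p.
\[
f\big(\pi_{J-1}(\tilde Z^+_{t_1})\big)\;\le\;\frac{D-1}{D}\big(Z^+_{s_0+T}-\epsilon(s_0+T)\big)+CBL^3,\qquad
f(\tilde Z^-_{t_1})\;\ge\;Z^-_{s_0+T}-CBL^3 .
\]
The exceptional events contribute $O(1)$ to the expectations. Indeed $|f|\le N$, and the walkers $Z^\pm$ leave $[-N/2,N/2]$ with probability $O(\gamma^3)$.
Inserting these bounds in \eqref{trunc}, and using $x_0\le\epsilon s_0+4$, gives the claim.
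\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By reflection, we may assume that $d=p'-p_c>0$, where $p'=1-\rho$. Let $c=1/(14K)$. Recall that $p_c\in\mathcal W_{A_0}$.

Suppose first that $\gamma^c\le d\le5/L$. Put $\delta=d/5$ and $p=p_c+2\delta$.
Since $u(p_c+\delta)>0$, Proposition \ref{doubling} and \eqref{scales} give $m(p,T)\ge-BT^{2/3}$. By Proposition \ref{gain},
\[
m(p+2\delta,T)\;\ge\;\epsilon T-3BT^{2/3}.
\]
We apply Proposition \ref{doubling} again, now at density $p+2\delta=p'-\delta$. Since $BT^{-1/3}\le\delta^3=o(\epsilon)$, we get
\[
u(p')\;\ge\;\frac{\epsilon}{4}\;\ge\;\frac{c'\,d^2}{\ln^{24}(1/d)}
\]
for some constant $c'>0$.

If $5/L\le d\le2A_0\ln L/L$, we use $u(p')\ge u(p_c+5/L)$, which costs two more logarithms.
If $d\ge2A_0\ln L/L$, then $u(p')\ge1$ by Proposition \ref{positive}.
Since $v(\rho)=\gamma u(p')$, this proves the theorem.
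\end{proof}

\end{document}
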